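\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\newtheorem{pr}[te]{Proposition}
\newtheorem{qu}[te]{Question}
\theoremstyle{remark}
\newtheorem{re}[te]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Kc{{\mathcal K}}
\def\Mc{{\mathcal M}}
\def\Pc{{\mathcal P}}
\def\Fc{{\mathcal F}}
\def\Gc{{\mathcal G}}
\def\Rc{{\mathcal R}}
\def\Zc{{\mathcal Z}}
\def\tr{\operatorname{tr}}
\def\Rea{\operatorname{Re}}

\begin{document}

\title{The sharp form of $\Lambda(p)$ selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to factors depending only on $p$, the smallest $\Lambda(p)$ constant that can be guaranteed for a subset of prescribed density in a bounded orthogonal system. In particular, the extra hypothesis in the endpoint theorem of Demeter, Jung and Ryou cannot be removed, and we find the optimal dependence on it. We also prove their $l^p$ conjecture and apply it to manifolds.
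\end{abstract}

\maketitle

\section{Description of the selection problem}

Suppose we keep a proportion $\delta$ of a bounded orthogonal family. How much better can we make it behave in $L^p$?

Let us fix the terminology. A \emph{system} is a finite family $\Phi=(\varphi_k)_{k\in I}$ of pairwise orthogonal complex functions on a probability space, with $|\varphi_k|\le1$. Any uniformly bounded orthonormal family becomes a system after division by its bound. We write $K_p(\Phi)$ for the best constant in
$$\Big\|\sum_{k\in I}a_k\varphi_k\Big\|_p\le K_p(\Phi)\|a\|_{l^2},\qquad a_k\in\C.$$
Throughout, $2<p<\infty$ and
$$\gamma=\frac12-\frac1p.$$
Implicit constants depend only on $p$, unless we say otherwise, and $e(x)=e^{2\pi ix}$. Interpolation between $L^2$ and $L^\infty$ gives $K_p(\Phi)\le|\Phi|^\gamma$.

We first look at an example. Walsh functions are finite products of Rademacher functions. If $V$ is a finite group of Walsh functions, then all its elements equal $1$ on a set of measure $1/|V|$. Hence each $\Psi\subset V$ satisfies
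\begin{equation}\label{group}
K_p(\Psi)\ge|\Psi|^{1/2}|V|^{-1/p}.
\end{equation}
So $K_p(V)=|V|^\gamma$, and a subset of density $\delta$ gains at most a factor $\sqrt\delta$. To reach $K_p(\Psi)\lesssim1$ in a general system, we can therefore not ask for a density above the order of $K_p(\Phi)^{-2}$.

Bourgain \cite{Bo} proved that each system has a subset of size $\sim|\Phi|^{2/p}$ with $K_p\lesssim1$. The next theorem is the main tool of Demeter, Jung and Ryou in their construction of maximal $\Lambda(p)$-subsets of manifolds. Part (a) goes back to \cite{Bo2}.

\begin{te}[{\cite[Theorems 2.1 and 5.1]{DJR}}]\label{tDJR}
Let $\Phi$ be a uniformly bounded orthonormal family consisting of real functions, or of exponentials on $[0,1]^d$.

(a) If $2\le q<p$, there is $\Psi\subset\Phi$ with $|\Psi|\sim_{p,q} K_q(\Phi)^{-2q/p}|\Phi|^{q/p}$ and $K_p(\Psi)\lesssim_{p,q}1$.

(b) If $K_p(\Phi)^2\ge|\Phi|^\kappa$ for some $\kappa>0$, there is $\Psi\subset\Phi$ with $|\Psi|\sim K_p(\Phi)^{-2}|\Phi|$ and $K_p(\Psi)\lesssim_{p,\kappa}1$.
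\end{te}

This leaves several things to be understood.

\begin{qu}\label{q}
\leavevmode
\begin{itemize}
\item A. Is the hypothesis $K_p(\Phi)^2\ge|\Phi|^\kappa$ needed in part (b)?
\item B. What is the best bound for $K_p(\Psi)$ at an arbitrary density, with no such hypothesis?
\item C. Does the theorem hold with $l^p$ norms of the coefficients? For $q<p$ this is Conjecture 4.2 in \cite{DJR}.
\end{itemize}
\end{qu}

Let $\Kc_p(N,K,\delta)$ be the smallest number with the following property: each system with $|\Phi|\le N$ and $K_p(\Phi)\le K$ has a subset with $|\Psi|\ge\delta|\Phi|$ and $K_p(\Psi)\le\Kc_p(N,K,\delta)$. Our main result answers Question B for all values of the parameters.

\begin{te}\label{main}
For $N\ge3$, $1\le K\le N^\gamma$ and $0<\delta\le\frac12$ we have
$$\Kc_p(N,K,\delta)\sim\min\Big\{K,\ \sqrt\delta\,K+\Big(1+\frac{\log N}{\log(1/\delta)}\Big)^{\frac12-\frac1p}\Big\}.$$
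\end{te}

The upper bound holds for a random subset. The lower bound holds for every subset of density $\delta$ of a suitable family of Walsh functions. The second term says that, besides \eqref{group}, the only obstruction is as severe as a single group with about $\log N/\log(1/\delta)$ elements.

Taking $\delta=K^{-2}$, we will see that the optimal constant in Theorem \ref{tDJR}(b) is of order $\kappa^{-\gamma}$. So the answer to Question A is yes, and this remains so for integer frequencies. The situation differs from that in Hilbert space, where the theorem of Marcus, Spielman and Srivastava \cite{MSS} gives the analogous bound $\sqrt\delta K+1$, up to a constant, with no dependence on $N$.

The proof in \cite{DJR} rests on Talagrand's theorem for smooth Banach spaces (\cite{Tal}, \cite[Section 19.3]{TalB}), and records a loss of $\kappa^{-1/2}$. Recently Burstein, Iosevich and Krause \cite{BIK} gave a greedy proof of Bourgain's theorem, with failure probability $N^{-A}$. Our upper bound is built on their scheme. If their Lemma 2.1 is used in $L^q$ with $q$ large, in place of our Proposition \ref{key}, one obtains the upper bound with any exponent larger than $\gamma$. To reach $\gamma$ itself we add a second, matrix-valued potential, which exploits the $\Lambda(p)$ inequality for the whole system.

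Section \ref{s2} contains the statement for random subsets, the examples, and the proof of Theorem \ref{main}.

In Section \ref{s3} we answer Question C positively. Unlike in the $l^2$ case, the endpoint $q=p$ needs no extra hypothesis. As a consequence, the $l^p$ questions Q4 and Q5 of \cite{DJR} are equivalent to extension estimates for spheres, paraboloids and moment curves. This settles them for the moment curve in every dimension.

The two probabilistic theorems used in these sections are proved in Section \ref{s4}.

\section{A sharp answer for Questions A and B}\label{s2}

We write $\Phi_\delta$ for the random subset of $\Phi$ that contains each function independently with probability $\delta$. The following theorem is proved in Section \ref{s4}.

\begin{te}\label{random}
There is $C_p\ge1$ with the following property. Let $\Phi$ be a system, let $N\ge\max\{3,|\Phi|\}$ and $0<\delta\le\frac12$. With probability at least $1-1/N$,
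$$K_p(\Phi_\delta)\le C_p\big(\sqrt\delta\,K_p(\Phi)+L^\gamma\big),\qquad L=1+\frac{\log N}{\log(1/\delta)}.$$
\end{te}

\begin{re}
Replacing $N$ by $N\delta^{-u}$ turns $L$ into $L+u$, and makes the failure probability at most $\delta^u$. For example, if $\delta\le K_p(\Phi)^{-2}$, then
$$\P\big(K_p(\Phi_\delta)>v\big)\le\delta^{\,c\,v^{2p/(p-2)}}\qquad\text{for }v\ge CL^\gamma.$$
This strengthens the tail bound $e^{-cv^2}$ of \cite[Theorem 5.2]{DJR}. Also, Theorem \ref{random} contains Theorem \ref{tDJR}(a). Indeed, with $N=|\Phi|$ we have $K_p(\Phi)\lesssim K_q(\Phi)^{q/p}N^{\frac12(1-q/p)}$ by interpolation. So the density $\delta=K_q(\Phi)^{-2q/p}N^{q/p-1}$ gives $\sqrt\delta K_p(\Phi)\lesssim1$ and $L\lesssim(1-q/p)^{-1}$.
\end{re}

\begin{co}\label{partition}
Let $\Phi$ and $N$ be as above, and let $Q\ge2$ be an integer. Then $\Phi$ can be split into $Q$ sets $\Psi$, each satisfying
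$$K_p(\Psi)\le C_p\Big(\frac{K_p(\Phi)}{\sqrt Q}+\Big(2+\frac{\log N}{\log Q}\Big)^\gamma\Big).$$
\end{co}

\begin{proof}
Color the functions independently and uniformly with $Q$ colors. Apply Theorem \ref{random} to each color class, with $\delta=1/Q$ and with $NQ$ in place of $N$. The probability that some class fails is at most $1/N$.
\end{proof}

We turn to the examples. Products of $k$ Rademacher functions taken from $k$ disjoint families form a system in which each dense subset contains a box. This is Erd\H os's box theorem \cite{Er}. However, the $K_p$ constant of this system is much larger than that of a box. We correct this by applying Corollary \ref{partition} each time a new factor is added.

\begin{pr}\label{ramsey}
There is $C_1=C_1(p)\ge1$ with the following property. For each $0<\delta\le\frac12$ and each $m=2^k\ge2$, there is a system $\Phi$ of nonconstant Walsh functions with
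$$\delta^{-m}\le|\Phi|\le\delta^{-C_1m},\qquad K_p(\Phi)\le C_1m^\gamma,$$
such that each $\Psi\subset\Phi$ with $|\Psi|\ge\delta|\Phi|$ has $K_p(\Psi)\ge m^\gamma$.
\end{pr}

\begin{proof}
Let $b_p$ be the constant in Khintchine's inequality. Put
$$Q=\big\lceil\max\{\delta^{-1},4b_p^2C_p^2\}\big\rceil,\qquad e_j=2^{k-j+2}-3,\qquad n_j=Q^{e_j+2}.$$
Note that $e_k=1$, $e_{j-1}=2e_j+3$ and $n_1\cdots n_k\le Q^{4m}$. Let $r_{j,l}$, $1\le j\le k$, $1\le l\le n_j$, be distinct Rademacher functions.

\smallskip
Step 1. We start with $\Phi_0=\{1\}$. Given $\Phi_{j-1}$, consider
$$\Phi_j'=\{\varphi\,r_{j,l}:\ \varphi\in\Phi_{j-1},\ 1\le l\le n_j\}.$$
If the $f_l$ lie in the span of $\Phi_{j-1}$, the inequalities of Khintchine and Minkowski give $\|\sum_lr_{j,l}f_l\|_p\le b_p(\sum_l\|f_l\|_p^2)^{1/2}$. Thus $K_p(\Phi'_j)\le b_pK_p(\Phi_{j-1})$. Split $\Phi_j'$ into $Q$ sets by Corollary \ref{partition}, with $N=Q^{4m}$, and let $\Phi_j$ be the largest of them. Then
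$$|\Phi_j|\ge\frac{n_j}Q|\Phi_{j-1}|,\qquad K_p(\Phi_j)\le\frac12K_p(\Phi_{j-1})+C_p(2+4m)^\gamma.$$
We take $\Phi=\Phi_k$. It satisfies $K_p(\Phi)\lesssim m^\gamma$ and $Q^m\le Q^{e_1+1}\le|\Phi|\le Q^{4m}$. Since $\delta^{-1}\le Q\le\delta^{-C}$, these are the required bounds.

\smallskip
Step 2. We claim that each $\Psi\subset\Phi_j$ with $|\Psi|\ge Q^{-e_j}|\Phi_j|$ contains the $2^j$ terms in the expansion of some product
$$\prod_{s=1}^j(r_{s,l_s}+r_{s,l_s'}),\qquad l_s\ne l_s'.$$
For $j=0$ this only says that $\Psi$ is nonempty. For $j\ge1$ write $\Psi_l=\{\varphi\in\Phi_{j-1}:\varphi r_{j,l}\in\Psi\}$ and $|\Psi|=\alpha n_j|\Phi_{j-1}|$. Then $\alpha\ge Q^{-e_j-1}$, so $\alpha n_j\ge2$. By Cauchy--Schwarz,
$$\sum_{l\ne l'}|\Psi_l\cap\Psi_{l'}|\ge\big((\alpha n_j)^2-\alpha n_j\big)|\Phi_{j-1}|\ge\frac{\alpha^2n_j^2}2|\Phi_{j-1}|.$$
So some $\Psi_l\cap\Psi_{l'}$ with $l\ne l'$ has density at least $\alpha^2/2\ge Q^{-e_{j-1}}$ in $\Phi_{j-1}$. The claim follows by induction.

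For $j=k$ the claim applies to each subset of density at least $\delta$. The product then has $m$ terms, and its $L^p$ norm is $m^{1-1/p}$. Hence $K_p(\Psi)\ge m^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound $K$ is trivial. For the other one, take the largest set in Corollary \ref{partition} with $Q=\lfloor1/\delta\rfloor$.

For the lower bound it suffices to show that $\Kc_p\gtrsim\sqrt\delta K$ and $\Kc_p\gtrsim\min\{K,L^\gamma\}$. The first inequality follows from \eqref{group}, applied to a group with $|V|\le K^{1/\gamma}<2|V|$. For the second, use Proposition \ref{ramsey} with the largest $m$ such that $C_1m^\gamma\le K$ and $\delta^{-C_1m}\le N$. If no $m\ge2$ qualifies, then $\min\{K,L^\gamma\}\lesssim1$, and a single Walsh function will do.
\end{proof}

We can now answer Question A.

\begin{co}\label{endpoint}
Let $0<\kappa\le1$.

(a) Each system with $K_p(\Phi)^2\ge|\Phi|^\kappa$ has a subset with $|\Psi|\ge K_p(\Phi)^{-2}|\Phi|$ and $K_p(\Psi)\lesssim\kappa^{-\gamma}$.

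(b) For each $c>0$ there is a system of Walsh functions with $K_p(\Phi)^2\ge|\Phi|^\kappa$, such that each subset with $|\Psi|\ge cK_p(\Phi)^{-2}|\Phi|$ has $K_p(\Psi)\gtrsim\kappa^{-\gamma}$. The implicit constant does not depend on $c$ or $\kappa$.

In particular, Theorem \ref{tDJR}(b) is false without the hypothesis involving $\kappa$.
\end{co}

\begin{proof}
(a) If $K_p(\Phi)^2<2$, take $\Psi=\Phi$. Otherwise $|\Phi|\ge3$, and we use Theorem \ref{main} with $N=|\Phi|$, $K=K_p(\Phi)$ and $\delta=K^{-2}$.

(b) We may assume that $\kappa$ is small in terms of $p$, since otherwise a single function works. Choose a power of two with $(4C_1\kappa)^{-1}<m\le(2C_1\kappa)^{-1}$. Then $m\ge1+1/\gamma$. Let $V$ be a group of Walsh functions for which $K=|V|^\gamma$ exceeds $\max\{4,8/c,C_1m^\gamma\}$. Let $\Phi'$ be given by Proposition \ref{ramsey} with $\delta=K^{-3}$, using Rademacher functions that do not occur in $V$. Put $\Phi=\Phi'\cup V$. Then
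$$K\le K_p(\Phi)\le2K,\qquad|V|\le\delta|\Phi'|,\qquad|\Phi|\le2K^{3C_1m}\le K^{2/\kappa}.$$
A subset as in the statement has at least $2\delta|\Phi'|$ elements. At least $\delta|\Phi'|$ of them lie in $\Phi'$, so $K_p(\Psi)\ge m^\gamma\sim\kappa^{-\gamma}$.
\end{proof}

We close the section with two remarks about exponentials.

\begin{re}
The constructions above work equally well with independent variables $z_l=e(x_l)$ in place of Rademacher functions. The group $V$ is replaced by $\{z,z^2,\ldots,z^n\}$, for which $K_p\sim n^\gamma$. The product in Step 2 now gives
$$K_p(\Psi)\ge m^{\gamma'},\qquad\gamma'=\log_2\frac{\|1+e(x)\|_{L^p([0,1])}}{\sqrt2}>0.$$
Substitute $x_l=D^lx$, with $D$ a large integer. As $D\to\infty$, the joint law of the functions $e(D^lx)$ tends to that of the $z_l$, so the $K_p$ constants of all subsets converge. Thus Corollary \ref{endpoint}(b) holds for functions $e(nx)$ on $[0,1]$ with integer $n$, with $\kappa^{-\gamma'}$ in place of $\kappa^{-\gamma}$. The hypothesis is therefore needed for exponentials too. We have not determined the optimal exponent for the \emph{best} subset of a set of integers.
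\end{re}

\begin{re}
For \emph{random} subsets the exponent $\gamma$ is optimal for integers as well. Take $\lceil\delta^{-m}\rceil$ independent copies of $\{z,\ldots,z^m\}$, and transfer them to $[0,1]$ as above. Symmetrization and Khintchine's inequality give $K_p(\Phi)\lesssim m^\gamma$, and $L\sim m$. With probability at least $1-1/e$ the set $\Phi_\delta$ contains a full copy, and then $K_p(\Phi_\delta)\gtrsim L^\gamma$. For small $\delta$ this is much larger than $\sqrt\delta K_p(\Phi)$.
\end{re}

\section{$l^p$ analogs}\label{s3}

Following \cite{DJR}, for a finite family $\Phi$ in $L^p$ we let $K_p^*(\Phi)$ be the best constant in
$$\Big\|\sum_ka_k\varphi_k\Big\|_p\le K_p^*(\Phi)\,|\Phi|^{\frac12-\frac1p}\|a\|_{l^p}.$$
Everything in this section follows from the next theorem, which is proved in Section \ref{s4}. It needs neither orthogonality nor an $L^\infty$ bound.

\begin{te}\label{sampling}
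Let $\nu$ be a Borel probability measure on a compact metric space, and let $\omega\mapsto\varphi_\omega$ be a continuous map from this space to the unit ball of $L^p$. Assume that
$$\Big\|\int g(\omega)\varphi_\omega\,d\nu(\omega)\Big\|_p\le A\|g\|_{L^p(\nu)}$$
for each $g\in L^p(\nu)$. Let $\omega_1,\ldots,\omega_M$ be independent with law $\nu$. With probability at least $3/4$, each $a\in\C^M$ satisfies
$$\Big\|\sum_{k=1}^Ma_k\varphi_{\omega_k}\Big\|_p\lesssim(1+A\sqrt M)\,M^{\gamma}\|a\|_{l^p}.$$
\end{te}

Our first application is Conjecture 4.2 of \cite{DJR}, together with its endpoint.

\begin{co}\label{conj}
Let $2\le q\le p$, and let $\Phi$ be a finite orthonormal family bounded by $B$. There is $\Psi\subset\Phi$ with
$$|\Psi|\sim K_q^*(\Phi)^{-2q/p}|\Phi|^{q/p}\qquad\text{and}\qquad K_p^*(\Psi)\lesssim1.$$
The implicit constants depend only on $p$ and $B$.
\end{co}

\begin{proof}
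Let $N=|\Phi|$. Testing with $a_k=1$, and using the triangle inequality, we see that $1\le K_q^*(\Phi)\le B\sqrt N$. So $K_q^*(\Phi)^{-2q/p}N^{q/p}$ lies in $[B^{-2},N]$. Let $M$ be its ceiling. The map $a\mapsto\sum a_k\varphi_k$ has norm at most $BN$ from $l^\infty$ to $L^\infty$, so the Riesz--Thorin theorem gives
$$K_p^*(\Phi)\lesssim K_q^*(\Phi)^{q/p}N^{\frac12-\frac q{2p}}\sim\sqrt{N/M}.$$
Apply Theorem \ref{sampling} to the functions $\varphi_k/B$, with $\nu$ uniform and $A=K_p^*(\Phi)/\sqrt N$. Then $A\sqrt M\lesssim1$.

The expected number of samples that repeat an earlier one is at most $M^2/(2N)\le M/2$. So with probability at least $1/3$ there are at least $M/4$ distinct samples. This event meets the one in Theorem \ref{sampling}, and we let $\Psi$ consist of the distinct samples.
\end{proof}

Now let $\Mc\subset\R^d$ be compact, $d\ge2$, and let $\sigma$ be a probability measure on $\Mc$ without atoms. Write
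$$Eg(x)=\int g(\xi)e(\xi\cdot x)\,d\sigma(\xi).$$
For $R\ge1$ let $A_p(R)$ be the norm of $E:L^p(\sigma)\to L^p([0,R]^d)$. For a finite set $\Pc\subset\Mc$, let $K_{p,R}^*(\Pc)$ be the $K_p^*$ constant of the functions $e(\xi\cdot x)$, $\xi\in\Pc$, on $[0,R]^d$ with normalized measure.

Question Q4 of \cite{DJR} asks for sets $\Pc_R\subset\Mc$ with $|\Pc_R|\sim R^{2d/p}$ and $K_{p,R}^*(\Pc_R)\lesssim1$. Question Q5 allows a loss of $R^\epsilon$. The case of constant coefficients was studied in \cite{D}.

\begin{te}\label{manifold}
(a) There is $\Pc\subset\Mc$ with $|\Pc|=\lceil R^{2d/p}\rceil$ and $K^*_{p,R}(\Pc)\lesssim A_p(R)$.

(b) Let $\Mc$ be the unit sphere with normalized surface measure. Alternatively, let it be the moment curve $\{(\eta,\ldots,\eta^d):\eta\in[0,1]\}$, or the graph of a quadratic form over $[0,1]^{d-1}$, with $d\sigma=d\eta$. Then each $\Pc\subset\Mc$ with $|\Pc|\sim R^{2d/p}$ satisfies $K_{p,R}^*(\Pc)\gtrsim A_p(R)$.

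The implicit constants may also depend on $\Mc$.
\end{te}

\begin{proof}
(a) Use Theorem \ref{sampling} with $\nu=\sigma$, $M=\lceil R^{2d/p}\rceil$ and $A=R^{-d/p}A_p(R)$. The samples are almost surely distinct. Also $A_p(R)\gtrsim1$, since $|E1|\ge1/2$ near the origin.

(b) Let $\nu$ be the uniform probability measure on $\Pc$. By modulating $g$, we find that on each translate $Q$ of $[0,R]^d$
\begin{equation}\label{discrete}
\Big\|\int g(\xi)e(\xi\cdot x)\,d\nu(\xi)\Big\|_{L^p(Q)}\le R^{d/p}|\Pc|^{-1/2}K^*_{p,R}(\Pc)\|g\|_{L^p(\nu)}.
\end{equation}
We average this over the symmetries of $\Mc$. Let $\Gamma$ be the polynomial parametrization of the curve or of the graph, with parameters in $[0,1]^m$, and view $\nu$ as a measure on $[0,1]^m$. We have $\Gamma(\eta+u)=T_u\Gamma(\eta)+\Gamma(u)$, where the matrices $T_u$ have determinant one and are bounded for $u\in[-1,1]^m$. Extending $g$ by zero outside $[0,1]^m$, we get
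$$Eg(x)=\int_{[-1,1]^m}e(\Gamma(u)\cdot x)\int g(\eta+u)\,e(\Gamma(\eta)\cdot T_u^tx)\,d\nu(\eta)\,du.$$
The set $T_u^t[0,R]^d$ is covered by $O(1)$ translates of $[0,R]^d$. So Minkowski's inequality, \eqref{discrete} and H\"older's inequality give
$$\|Eg\|_{L^p([0,R]^d)}\lesssim K_{p,R}^*(\Pc)\int_{[-1,1]^m}\|g(\cdot+u)\|_{L^p(\nu)}\,du\lesssim K_{p,R}^*(\Pc)\|g\|_{L^p(\sigma)}.$$
For the sphere, argue in the same way from the identity
$$Eg(x)=\int_{SO(d)}\int g(U\xi)\,e(\xi\cdot U^tx)\,d\nu(\xi)\,dU.\qedhere$$
\end{proof}

For the manifolds in (b), Question Q4 therefore has a positive answer exactly when $E:L^p(\sigma)\to L^p(\R^d)$ is bounded. Question Q5 has a positive answer exactly when $A_p(R)\lesssim_\epsilon R^\epsilon$.

\smallskip
\textbf{Example 1:} Let $\Mc$ be the moment curve, and let $p_d=\frac{d^2+d+2}2$. Drury \cite{Dru} proved that $E:L^p\to L^p$ is bounded for $p>p_d$. On the other hand, $E1\notin L^p(\R^d)$ for $p\le p_d$, see \cite[Chapter 1]{ACK}. Thus Q4 has a positive answer if and only if $p>p_d$.

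Interpolating Drury's estimate with the trivial bound $A_1(R)\le R^d$ gives $A_{p_d}(R)\lesssim_\epsilon R^\epsilon$. Testing with the indicator of $[0,R^{-1/d}]$ gives $A_p(R)\gtrsim R^{(p_d-p)/(pd)}$. Thus Q5 has a positive answer if and only if $p\ge p_d$. Below $p=d(d+1)$, the unconditional results of \cite{DJR} covered only Q5, for $d=2$, and for $d=3$ with $p\ge10$.

\smallskip
\textbf{Example 2:} Let $\Mc$ be the sphere. At $p=\frac{2d}{d-1}$, a positive answer to Q5 is equivalent to the local form of the Restriction Conjecture, which implies the global form by \cite{Tao}. For the sphere, this answers a question at the end of Section 4 of \cite{DJR}.

The bound $A_p(R)\lesssim_\epsilon R^\epsilon$ at this exponent, and the global $L^p\to L^p$ bound above it, are classical for $d=2$. For $d\ge3$ they are asserted in the recent preprint \cite[Lemma 9.2 and Corollary 9.3]{OAI}; see also \cite[Section 3]{Ch}. If we grant these, then Q4 holds if and only if $p>\frac{2d}{d-1}$, and Q5 holds if and only if $p\ge\frac{2d}{d-1}$. Necessity comes from testing with $g=1$. Nothing else in this paper depends on \cite{OAI}.

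\section{Probabilistic estimates}\label{s4}

We use the greedy scheme of \cite{BIK}. The coefficients of a test function are approximated, at finer and finer scales, by steps that increase a bounded potential. A union bound is then taken over all records of such steps. In \cite{BIK} each step names one of $N$ functions and costs $\log N$ in the union bound. Here we rank the functions before each step, so that naming the $n$th costs only $\log n$. For large $n$, we show that the matrix potential allows a step whose length is proportional to $\log n$. This pays for the cost.

We start with the step used in \cite{BIK}. For $q>2$ and $z,v\in L^q$ put
$$D_z(v)=\|z\|_q^{2-q}\int|z|^{q-2}\bar z\,v,\qquad D_0(v)=0.$$
Let $Z_4=\{\pm1,\pm i\}$. For each $a\in\C$ there is $\zeta\in Z_4$ with $\Rea(\zeta a)\ge|a|/2$.

\begin{lem}\label{scalar}
Let $h\in L^{q'}$ and $\Gc(z)=\Rea\int hz-\frac12\|z\|_q^2$. Then $\Gc(0)=0$ and $\Gc\le\frac12\|h\|_{q'}^2$. If $\|\varphi\|_q\le1$ and $|\int h\varphi-D_z(\varphi)|>\eta>0$, then for some $\zeta\in Z_4$
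$$\Gc\Big(z+\frac{\zeta\eta}{2q}\varphi\Big)\ge\Gc(z)+\frac{\eta^2}{8q}.$$
\end{lem}

\begin{proof}
The upper bound for $\Gc$ follows from H\"older's inequality. The smoothness of $L^q$ gives
$$\tfrac12\|z+v\|_q^2\le\tfrac12\|z\|_q^2+\Rea D_z(v)+\tfrac{q-1}2\|v\|_q^2,$$
see for example \cite[Lemma 2.2]{BIK}. So for a suitable $\zeta$ the increase is at least $\frac{\eta^2}{4q}-\frac{\eta^2}{8q}$.
\end{proof}

We will also use that, for $0\le t\le1$ and $1\le s\le2$,
\begin{equation}\label{layers}
t^s\le36\sum_{j\ge0}2^{-js}1_{\{t>3\cdot2^{-j}\}},\qquad\sum_{j\ge0}2^{-js}1_{\{t>2^{-j}\}}\le2t^s.
\end{equation}
For the first inequality with $t>0$, keep only the smallest $j$ that contributes. It satisfies $t\le6\cdot2^{-j}$.

\medskip
The next lemma is the source of the gain. For general $A$ with $\|A\|\le1$, its error term would be of order $s^2$ when $s\le1$. The conjugation in the proof is borrowed from the Schrieffer--Wolff transformation of perturbation theory \cite{SW}. We use two standard facts about Hermitian matrices, see \cite{Bh}: $H\le H'$ implies $\tr e^H\le\tr e^{H'}$, and the Golden--Thompson inequality $\tr e^{H+H'}\le\tr(e^He^{H'})$.

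\begin{lem}\label{perturb}
Let $H,A$ be Hermitian matrices, $\rho=e^H/\tr e^H$ and $\ell>0$. Assume that $\|A\|\le1$ and $\tr(\rho^{1/2}A\rho^{1/2}A)\le e^{-3\ell}$. Then, for $0\le s\le\ell$ and an absolute constant $C$,
$$\log\tr e^{H+sA}\le\log\tr e^H+s\tr(\rho A)+\frac{Cs^2}\ell.$$
\end{lem}

\begin{proof}
Let $\chi(t)=c(\sin(t/4)/t)^4$, normalized to have integral one. Then $\int|t|\chi<\infty$, and $\widehat\chi(\xi)=\int\chi(t)e^{it\xi}dt$ vanishes for $|\xi|\ge1$. Put $A(t)=e^{itH}Ae^{-itH}$ and
$$A_0=\int A(t/\ell)\chi(t)\,dt,\qquad Y=\int\Big(\int_0^{t/\ell}A(v)\,dv\Big)\chi(t)\,dt.$$
Both matrices are Hermitian, $\|A_0\|\le1$ and $\|Y\|\le C/\ell$. Since $A'(v)=i[H,A(v)]$, we have $A_0-A=i[H,Y]$.

Let $U_v=e^{-ivY}$. The derivative of $U_vHU_v^*$ is $U_v(A_0-A)U_v^*$. Hence
$$U_s(H+sA)U_s^*=H+\int_0^sU_v(A_0-A)U_v^*\,dv+sU_sAU_s^*.$$
For any matrix $W$ and $v\ge0$ we have $\|U_vWU_v^*-W\|\le2v\|Y\|\|W\|$. So the right side differs from $H+sA_0$ by at most $4s^2\|Y\|$ in norm, and
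\begin{equation}\label{conjugate}
\log\tr e^{H+sA}\le\log\tr e^{H+sA_0}+Cs^2/\ell.
\end{equation}

Now work in a basis that diagonalizes $H$, with eigenvalues $E_a$. Then $(A_0)_{ab}=A_{ab}\widehat\chi((E_a-E_b)/\ell)$. In particular $\tr(\rho A_0)=\tr(\rho A)$. Moreover, $(A_0)_{ab}\ne0$ forces $\rho_a\le e^{\ell/2}\sqrt{\rho_a\rho_b}$, so
$$\tr(\rho A_0^2)=\sum_{a,b}\rho_a|(A_0)_{ab}|^2\le e^{\ell/2}\sum_{a,b}\sqrt{\rho_a\rho_b}\,|A_{ab}|^2\le e^{-2\ell}.$$
By Golden--Thompson and the inequality $e^{sA_0}\le1+sA_0+s^2e^sA_0^2$,
$$\frac{\tr e^{H+sA_0}}{\tr e^H}\le\tr(\rho e^{sA_0})\le1+s\tr(\rho A)+s^2e^{-\ell}.$$
Take logarithms, use $e^{-\ell}\le1/\ell$, and combine with \eqref{conjugate}.
\end{proof}

Until the end of the proof of Theorem \ref{random}, we fix a nonempty system $\Phi=(\varphi_k)_{k\in I}$ and $N\ge\max\{3,|I|\}$. We put
$$q=2p,\qquad K=\max\{2,K_p(\Phi)\},\qquad\beta=\log N,\qquad f_b=\sum_kb_k\varphi_k.$$
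For a bounded function $\psi$, let $G(\psi)$ be the $I\times I$ matrix defined by
$$\langle G(\psi)b,b'\rangle=\int\psi f_b\overline{f_{b'}}.$$
Then $G(\bar\psi)=G(\psi)^*$, $G(\psi)\ge0$ when $\psi\ge0$, and $G(1)\le\mathrm{Id}$. For bounded $y$ and $h$ define
$$\|y\|_X=\sup_{\|b\|_{l^2}\le1}\Big(\int|y|^q|f_b|^2\Big)^{1/q},\qquad\|h\|_{X^*}=\sup_{\|y\|_X\le1}\Big|\int hy\Big|.$$
Note that $\|y\|_X^q=\|G(|y|^q)\|$ and $\|\varphi_k\|_X\le1$. We smooth out $\|y\|_X^q$ in the way familiar from the matrix multiplicative weights method, by setting
$$F(y)=\frac1\beta\log\tr e^{\beta G(|y|^q)}.$$
Then $F(y)\ge\|y\|_X^q$ and $F(0)\le1$. To each $y$ we attach
$$\rho=\frac{e^{\beta G(|y|^q)}}{\tr e^{\beta G(|y|^q)}},\qquad\psi=q|y|^{q-2}\bar y,\qquad B_k=G(\psi\varphi_k),$$
$$\tau_k(y)=\tr(\rho B_k),\qquad\theta_k(y)=\tr(\rho^{1/2}B_k\rho^{1/2}B_k^*)=\|\rho^{1/4}B_k\rho^{1/4}\|_{HS}^2.$$

The $\Lambda(p)$ inequality for $\Phi$ implies that few of the $\theta_k$ are large.

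\begin{lem}\label{few}
Let $r=\frac{pq}{p-2}$ and $C_0=q2^{q-1}$. If $\|y\|_X\le2$, then $\|B_k\|\le C_0$ for each $k$, and
$$\Big(\sum_k\theta_k(y)^r\Big)^{1/r}\lesssim K^{4/q}.$$
\end{lem}

\begin{proof}
For $\|b\|_{l^2}\le1$, H\"older's inequality gives $\int|\psi||f_b|^2\le q\|y\|_X^{q-1}\le C_0$. The bound for $\|B_k\|$ follows by Cauchy--Schwarz.

Let $s=2r'$, so that $\frac1s=\frac1{2q'}+\frac1{pq}$. We have $|\psi|^{1/2}|f_b|=q^{1/2}(|y|^{q/2}|f_b|)^{1/q'}|f_b|^{1/q}$. So H\"older's inequality gives
\begin{equation}\label{weighted}
\big\||\psi|^{1/2}f_b\big\|_s\le q^{1/2}\big\||y|^{q/2}f_b\big\|_2^{1/q'}\|f_b\|_p^{1/q}\le K_1\|b\|_{l^2},
\end{equation}
where $K_1\lesssim K^{1/q}$.

Let $R_{ab}$ be the entries of $\rho^{1/2}$, so that $\sum|R_{ab}|^2=1$. Put $\Rc(x,x')=\sum_{a,b}R_{ab}\varphi_a(x)\overline{\varphi_b(x')}$. Expanding the trace, we find
$$\theta_k=\iint\Theta(x,x')\overline{\varphi_k(x)}\varphi_k(x'),\qquad\Theta(x,x')=|\Rc(x,x')|^2\,\overline{\psi(x)}\psi(x').$$
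Apply \eqref{weighted} in $x$, then Minkowski's inequality in $L^{s/2}$, then \eqref{weighted} in $x'$. This gives
\begin{align*}
\iint|\Theta|^{s/2}&\le K_1^s\int\Big(\sum_a|\psi(x')|\Big|\sum_bR_{ab}\overline{\varphi_b(x')}\Big|^2\Big)^{s/2}\\
&\le K_1^s\Big(\sum_aK_1^2\sum_b|R_{ab}|^2\Big)^{s/2}=K_1^{2s}.
\end{align*}
Thus $\|\Theta\|_{r'}\le K_1^4$. The functions $\varphi_k(x)\overline{\varphi_k(x')}$ are orthogonal and bounded by one. So the map sending a function to its coefficients against them is a contraction from $L^1$ to $l^\infty$ and from $L^2$ to $l^2$. Since $r>2$, it is also a contraction from $L^{r'}$ to $l^r$.
\end{proof}

Given $y$, order $I$ by decreasing $\theta_k(y)$, breaking ties by a fixed rule. We call the position of $k$ in this order its \emph{rank}. By Lemma \ref{few} and since $K\ge2$, there is $n_0=K^{C}\ge2$, with $C=C(p)$, such that
\begin{equation}\label{rank}
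\theta_k(y)\le n^{-1/(2r)}\quad\text{whenever $\|y\|_X\le2$ and $k$ has rank $n>n_0$.}
\end{equation}

\begin{lem}\label{step}
There is $C_2=C_2(p)\ge1$ with the following property. If $\|y\|_X\le2$, if $k$ has rank $n>n_0$, and if $u\in\C$ satisfies $|u|\le\frac{\log n}{C_2\log N}$, then
$$F(y+u\varphi_k)\le F(y)+\Rea(u\tau_k(y))+C_2|u|^2\,\frac{\log N}{\log n}.$$
\end{lem}

\begin{proof}
We may assume $u\ne0$. Since $|u|\le1$, Taylor's formula gives the pointwise bound
$$|y+u\varphi_k|^q\le|y|^q+\Rea(u\psi\varphi_k)+C|u|^2(1+|y|^q).$$
Put
$$H=\beta G(|y|^q),\qquad A=\frac{uB_k+\bar uB_k^*}{2C_0|u|},\qquad s=C_0\beta|u|,\qquad\ell=\frac{\log n}{6r}.$$
Applying $G$ and using $\|y\|_X\le2$, we get
$$\beta G(|y+u\varphi_k|^q)\le H+sA+C\beta|u|^2\,\mathrm{Id}.$$
We have $\|A\|\le1$, and by \eqref{rank}
$$\tr(\rho^{1/2}A\rho^{1/2}A)=\|\rho^{1/4}A\rho^{1/4}\|_{HS}^2\le\theta_k(y)\le e^{-3\ell}.$$
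Also $s\le\ell$, provided $C_2\ge6rC_0$. So Lemma \ref{perturb} gives
$$F(y+u\varphi_k)\le F(y)+\Rea(u\tau_k(y))+C|u|^2+C|u|^2\beta/\ell.$$
Since $n\le N$, this is the desired bound when $C_2$ is large enough.
\end{proof}

We can now prove the key estimate. The point is that $\log N$ multiplies $\|h\|_{X^*}^2$, while $\|h\|_{q'}^2$ is multiplied only by $\log K$. Let $S\subset I$ be the index set of $\Phi_\delta$.

\begin{pr}\label{key}
Let $\alpha\ge\sqrt2$. With probability at least $1-\frac1{2N}$, for each bounded $h$ the numbers $t_k=\int h\varphi_k$ satisfy
$$\sum_{k\in S}|t_k|^2\lesssim\delta\alpha\sum_{k\in I}|t_k|^2+\frac{\|h\|_{X^*}^2\log N+\|h\|_{q'}^2\log K}{\log\alpha}.$$
\end{pr}

\begin{proof}
Step 1. We first describe a family of subsets of $I$ that does not depend on $h$ or $S$. A \emph{state} is a triple $(y,z,j)$, where $y,z$ lie in the span of $\Phi$ and $j\ge0$ is an integer. Its \emph{predictions} are
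$$\pi_k=\begin{cases}D_z(\varphi_k)&\text{if $k$ has rank at most $n_0$,}\\ \tau_k(y)&\text{otherwise.}\end{cases}$$
Ranks always refer to the current $y$. The \emph{letters} are a symbol $\star$ and the pairs $(n,\zeta)$ with $1\le n\le|I|$ and $\zeta\in Z_4$. They act on states as follows, where $k$ denotes the index of rank $n$.
\begin{itemize}
\item The letter $\star$ increases $j$ by one.
\item If $n\le n_0$, the letter $(n,\zeta)$ adds $\frac{\zeta2^{-j}}{2q}\varphi_k$ to $z$.
\item If $n>n_0$, the letter $(n,\zeta)$ adds $\frac{\zeta2^{-j}\log n}{4C_2\log N}\varphi_k$ to $y$.
\end{itemize}
Starting from $(0,0,0)$, each finite word $w$ leads to a state. It thus determines the set
$$I_w=\{k\in I:\ |\pi_k|>2^{1-j}\}.$$

We give $\star$ the cost $3$, and $(n,\zeta)$ the cost $3+2\log n$. Let $c(w)$ be the total cost of the letters of $w$. The sum of $e^{-\mathrm{cost}}$ over all letters is at most $e^{-3}(1+4\pi^2/6)<1/2$. Hence $\sum_we^{-c(w)}\le2$.

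Since $\E\,\alpha^{|S\cap I_w|}\le e^{\delta\alpha|I_w|}$, Markov's inequality and the union bound show that, with probability at least $1-\frac1{2N}$,
\begin{equation}\label{event}
|S\cap I_w|\log\alpha\le\delta\alpha|I_w|+c(w)+\log(4N)\qquad\text{for each }w.
\end{equation}
We fix such an $S$.

\smallskip
Step 2. Now let $h$ be given. There is nothing to prove if $\|h\|_{X^*}$ is zero or infinite, so we normalize it to be one. Then $|t_k|\le1$. Let $\Gc$ be as in Lemma \ref{scalar}, and put
$$\Fc(y)=\Rea\int hy-F(y).$$
We have $\Fc(0)\ge-1$ and $\Fc(y)\le\|y\|_X-\|y\|_X^q\le1$. In particular, $\Fc(y)\ge\Fc(0)$ implies $\|y\|_X\le2$.

We build a word one letter at a time, in such a way that $\Fc(y)$ and $\Gc(z)$ never decrease. Suppose that the current state is $(y,z,j)$, and that some $k$, of rank $n$, has $|t_k-\pi_k|>2^{-j}$.

If $n\le n_0$, we append the letter $(n,\zeta)$ supplied by Lemma \ref{scalar}. It costs $O(\log K)$, and it increases $\Gc(z)$ by at least $4^{-j}/(8q)$.

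If $n>n_0$, we append $(n,\zeta)$, where $\Rea\big(\zeta(t_k-\tau_k(y))\big)\ge2^{-j}/2$. It costs $O(\log n)$. By Lemma \ref{step} with $u=\frac{\zeta2^{-j}\log n}{4C_2\log N}$, it increases $\Fc(y)$ by at least
$$\frac{|u|2^{-j}}2-C_2|u|^2\frac{\log N}{\log n}=\frac{4^{-j}\log n}{16C_2\log N}.$$

Both potentials are bounded above, so after finitely many letters no such $k$ remains. We call the word at that moment $w_j$, append $\star$, and continue. Since all predictions for $w_j$ are accurate to within $2^{-j}$,
\begin{equation}\label{sandwich}
\{k:\ |t_k|>3\cdot2^{-j}\}\subset I_{w_j}\subset\{k:\ |t_k|>2^{-j}\}.
\end{equation}

Let $c_j$ be the total cost of the letters appended while the third coordinate of the state equals $j$, including the final $\star$. The total increase of $\Fc$ is at most $2$, and that of $\Gc$ is at most $\frac12\|h\|_{q'}^2$. Comparing costs with increases, and using $c(w_j)\le c_0+\cdots+c_j$, we get
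\begin{equation}\label{budget}
\sum_j4^{-j}c(w_j)\le\frac43\sum_j4^{-j}c_j\lesssim\log N+\|h\|_{q'}^2\log K.
\end{equation}

\smallskip
Step 3. By \eqref{layers}, \eqref{sandwich} and \eqref{event},
$$\sum_{k\in S}|t_k|^2\lesssim\sum_j4^{-j}|S\cap I_{w_j}|\le\frac1{\log\alpha}\sum_j4^{-j}\big(\delta\alpha|I_{w_j}|+c(w_j)+\log(4N)\big).$$
Also $\sum_j4^{-j}|I_{w_j}|\le2\sum_{k\in I}|t_k|^2$, by \eqref{layers} and \eqref{sandwich}. Together with \eqref{budget} and $\log\alpha\gtrsim1$, this proves the proposition.
\end{proof}

As in \cite{TalB}, \cite{DJR} and \cite{BIK}, we use the key estimate twice, once for moderate values of the sum and once for large ones.

\begin{proof}[Proof of Theorem \ref{random}]
With probability at least $1-1/N$, Proposition \ref{key} holds for both $\alpha=\delta^{-1/2}$ and $\alpha=2$. Put $K_0=1+\sqrt\delta K$, so that $K_0\le3+\sqrt\delta K_p(\Phi)$. We have
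\begin{equation}\label{logs}
\log N\le L\log(1/\delta),\qquad\log K\lesssim K_0\log(1/\delta).
\end{equation}
Let $f=\sum_{k\in S}a_k\varphi_k$ with $\|a\|_{l^2}=1$. It suffices to show that $\int|f|^p\lesssim L^{p/2-1}+K_0^p$.

Let $\lambda\ge1$ and $E\subset\{|f|>\lambda\}$. Put $J=\int_E|f|^p$ and $h=\bar f|f|^{p-2}1_E$. Then
$$J=\sum_{k\in S}a_kt_k\le\Big(\sum_{k\in S}|t_k|^2\Big)^{1/2}.$$
H\"older's inequality for the measure with density $|f|^2$ gives
$$\|h\|_{X^*}\le\Big(\int_E|f|^{(p-3)q'+2}\Big)^{1/q'}\le J^{1/q'}\lambda^{-(p+2)/q},$$
where we used $q=2p$. Similarly $\|h\|_{q'}\le J^{1/q'}\lambda^{-p/q}$. We insert these bounds in Proposition \ref{key}, and absorb the factor $J^{1/q'}$ by Young's inequality. The result is
\begin{equation}\label{J}
J\lesssim\sqrt{\delta\alpha}\,\|t\|_{l^2(I)}+W,\qquad W=\Big(\frac{\log N}{\log\alpha}\Big)^p\lambda^{-p-2}+\Big(\frac{\log K}{\log\alpha}\Big)^p\lambda^{-p}.
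\end{equation}

Let $\lambda_1=\sqrt L$ and $\lambda_2=\sqrt L\,\delta^{-\frac1{2(p-2)}}$. We consider three ranges.

On $\{|f|\le\lambda_1\}$ the integral of $|f|^p$ is at most $\lambda_1^{p-2}\|f\|_2^2\le L^{p/2-1}$.

For $E=\{\lambda_1<|f|\le\lambda_2\}$, take $\lambda=\lambda_1$ and $\alpha=\delta^{-1/2}$. By \eqref{logs}, $W\lesssim L^{p/2-1}+K_0^p$. By Bessel's inequality,
$$\sqrt{\delta\alpha}\,\|t\|_{l^2}\le\delta^{1/4}\|h\|_2\le\delta^{1/4}\lambda_2^{(p-2)/2}J^{1/2}=(L^{p/2-1}J)^{1/2}.$$
So \eqref{J} gives $J\lesssim L^{p/2-1}+K_0^p$.

For $E=\{|f|>\lambda_2\}$, take $\lambda=\lambda_2$ and $\alpha=2$. The positive power of $\delta$ in $\lambda_2^{-1}$ absorbs the factor $(\log(1/\delta))^p$ coming from \eqref{logs}. So again $W\lesssim L^{p/2-1}+K_0^p$. By duality, $\|t\|_{l^2}\le K\|h\|_{p'}=KJ^{1/p'}$. So \eqref{J} gives $J\lesssim K_0J^{1/p'}+W$, and hence $J\lesssim K_0^p+W$.
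\end{proof}

It remains to prove Theorem \ref{sampling}. Since $p'<2$, each scale can be treated separately, and Lemma \ref{scalar} is enough. Two classical devices remove all logarithms. We count unordered sums, as in Maurey's empirical method, and we use the double sample of Vapnik and Chervonenkis.

\begin{proof}[Proof of Theorem \ref{sampling}]
For $\|h\|_{p'}\le1$ write $t(\omega)=\int h\varphi_\omega$. Then $|t|\le1$, and $\int|t|^{p'}d\nu\le A^{p'}$ by duality. By duality again, it suffices to show that with probability at least $3/4$
\begin{equation}\label{goal}
\sum_{k=1}^M|t(\omega_k)|^{p'}\lesssim MA^{p'}+M^{1-p'/2}\qquad\text{for each }h.
\end{equation}

Step 1. Fix any points $\omega_1,\ldots,\omega_{2M}$. Let $S$ contain one element of each pair $\{k,k+M\}$, chosen by independent fair coins. We claim that with probability at least $7/8$
\begin{equation}\label{half}
\sum_{k=1}^{2M}|t(\omega_k)|^{p'}\lesssim\sum_{k\in S}|t(\omega_k)|^{p'}+M^{1-p'/2}\qquad\text{for each }h.
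\end{equation}
Below, $j$ ranges over the integers with $1\le4^j\le M$. Let $\Zc_j$ be the set of sums of at most $n_j=\lceil4p\rceil4^j$ terms of the form $\frac{\zeta2^{-j}}{2p}\varphi_{\omega_k}$, with $\zeta\in Z_4$ and $k\le2M$. Since the order of the terms is irrelevant,
$$|\Zc_j|\le\binom{8M+n_j}{n_j}\le e^{Cs_j},\qquad s_j=4^j\log(eM4^{-j}).$$
We define $D_z$ with $q=p$. For $z\in\Zc_j$ put
$$I_{j,z}=\{k\le2M:\ |D_z(\varphi_{\omega_k})|>2^{1-j}\}.$$

For any fixed set $I'$, the number $|S\cap I'|$ is a sum of independent $\{0,1\}$-valued variables, and it has mean $|I'|/2$. Hence $\E e^{-|S\cap I'|}\le e^{-|I'|/4}$. Since $s_j\ge4^j$, Markov's inequality and the union bound show that, for $C'$ large and with probability at least $7/8$,
$$|I_{j,z}|\le4|S\cap I_{j,z}|+C's_j\qquad\text{for each $j$ and each }z\in\Zc_j.$$

Given $h$ and $j$, apply Lemma \ref{scalar} repeatedly with $q=p$ and $\eta=2^{-j}$, starting from $z=0$. After at most $n_j$ steps we reach $z_j\in\Zc_j$ with $|t(\omega_k)-D_{z_j}(\varphi_{\omega_k})|\le2^{-j}$ for each $k$. So $I_{j,z_j}$ contains each $k$ with $|t(\omega_k)|>3\cdot2^{-j}$, and contains no $k$ with $|t(\omega_k)|\le2^{-j}$.

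The indices with $|t(\omega_k)|\le6M^{-1/2}$ contribute $O(M^{1-p'/2})$ to the left side of \eqref{half}. For the others, the scale used in the first inequality of \eqref{layers} satisfies $4^j\le M$. So they contribute at most a constant times
$$\sum_j2^{-jp'}|I_{j,z_j}|\lesssim\sum_j2^{-jp'}|S\cap I_{j,z_j}|+\sum_j2^{-jp'}s_j\lesssim\sum_{k\in S}|t(\omega_k)|^{p'}+M^{1-p'/2}.$$
The last step uses $p'<2$. This proves \eqref{half}.

\smallskip
Step 2. Now let $\omega_1,\ldots,\omega_{2M}$ be independent with law $\nu$. Their joint law is unchanged by swaps within the pairs. So Step 1 shows that with probability at least $7/8$
\begin{equation}\label{ghost}
\sum_{k\le M}|t(\omega_k)|^{p'}\le C\sum_{k>M}|t(\omega_k)|^{p'}+CM^{1-p'/2}\qquad\text{for each }h.
\end{equation}
This event is closed, hence measurable. By Markov's inequality, for a set of $(\omega_1,\ldots,\omega_M)$ of probability at least $3/4$, it has conditional probability at least $1/2$. Fix such a sample, and fix $h$. With probability at least $2/3$ the second half of the sample satisfies $\sum_{k>M}|t(\omega_k)|^{p'}\le3MA^{p'}$. So some choice of the second half satisfies both this and \eqref{ghost}. This gives \eqref{goal}.
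\end{proof}

\end{document}
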